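\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\dirac}{\slashed{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\CL}{CL}
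\DeclareMathOperator{\Morse}{Morse}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Sharp Arnold Conjecture for Symplectic Pencils]{Sharp Arnold Conjecture for Flat and Non-Flat Symplectic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D40, 58E05, 57R70}

\begin{abstract}
We determine the least number of null-homotopic solutions of Hamilton's equation with time of dimension $r\geq 2$. The time manifold carries a regular divergence-free frame. The target is a closed flat manifold $W$ with a symplectic pencil which is $C^0$-close to a flat Clifford pencil, but need not be flat or Clifford. The least number is $\dim W+1$ for general Hamiltonians and the stable Morse number of $W$ for non-degenerate ones. The latter can be much larger than the sum of Betti numbers and much smaller than the Morse number. We also prove the lower bounds for a class of solvmanifolds which includes Kodaira surfaces.
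\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We find the optimal bounds in the Arnold conjecture with multi-dimensional time, and we extend the conjecture to some non-flat targets. The setting is that of Ginzburg and Hein, \cite{GH2}. Time is a closed $r$-manifold $M$ with a regular divergence-free frame, and the target $W$ carries a pencil of symplectic forms of rank $r$. One counts the critical points of an action functional on the null-homotopic maps from $M$ to $W$. For $r\geq2$ and all pencils in a $C^0$-neighborhood of a flat Clifford pencil, we show that the least possible count is $\dim W+1$. Among non-degenerate Hamiltonians it is the stable Morse number of $W$. The neighborhood does not depend on the Hamiltonian.

The first result of this kind is due to Hohloch, Noetzel and Salamon, \cite{HNS}, who obtained the sum of Betti numbers as a lower bound for flat hyperk\"ahler targets. It was extended in \cite{GH1,Sa}; see also \cite{AH}. The most general version is the main theorem of \cite{GH2}, which gives the cup-length and Betti number bounds for flat Clifford pencils. Recent work deals with cotangent bundles, \cite{AB,AF}, and with the bubbling which obstructs Floer theory for curved targets, \cite{Rz,Wp}. We know of no earlier lower bound, valid for all Hamiltonians, for a closed non-flat target when $r\geq2$. For $r=1$ and symplectically aspherical targets, the counterparts of our lower bounds are proved in \cite{RO} and in \cite{DG,Po}.

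The lower bounds come from a finite-dimensional approximation, in the tradition of \cite{CZ}. For a non-flat pencil the equation is quasi-linear, so that the $L^2$-contraction argument of \cite{GH2} is not available. We use instead a smoothed Galerkin scheme and the stability of $L^p$-estimates under small bounded changes of coefficients, cf.\ \cite{Me}.

Most of the work goes into sharpness. Small autonomous Hamiltonians do not suffice. The stable Morse number can be less than the Morse number, \cite{Da}, and we show that this happens already for flat hyperk\"ahler manifolds. We construct a Hamiltonian which in effect reverses the sign of the normal Hessian along a submanifold of codimension two. This shifts the indices of handles by two and makes new cancellations possible. The closest construction we know is in \cite{OA}, where, for $r=1$, stable Morse functions are inserted at the poles of a rotation of $X\times(S^2)^4$. Here there is no flow to rotate by, and we use zero modes of Dirac operators with concentrated potentials.

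\section{Sharp Arnold Conjecture}

\subsection{Pencils and Frames}
Throughout the paper, $r\geq2$ and $V$ is a Euclidean space of dimension $n>0$ with anti-commuting orthogonal complex structures $J_1,\dots,J_r$. In particular, $n$ is divisible by four. The forms $\omega^0_l=\la J_l\,\cdot,\cdot\ra$ span a \emph{Clifford pencil}. A \emph{flat quotient} is a closed manifold $W=V/\Gamma$, where $\Gamma$ is a discrete group of isometries acting freely and preserving every $\omega_l^0$.

Let $M$ be a closed $r$-manifold with a volume form $\mu$ of total mass one and a frame of divergence-free vector fields $v_1,\dots,v_r$. We write $v_lu$ for the derivative of $u\colon M\to V$ along $v_l$, and $\bar u$ for the mean of $u$. The operator
$$
Du=\sum_l J_l\,v_lu
$$
is elliptic and self-adjoint. As in \cite{GH2,Sa}, we always assume that the frame is \emph{regular}, i.e., that $\ker D$ consists of the constants. For instance, constant frames on $\T^r$ are regular for every Clifford pencil; see \cite[Section 3.1]{GH2} for this and other examples.

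\subsection{Action Functional}
Let $\omega_1,\dots,\omega_r$ be closed two-forms on $W$. We identify a null-homotopic map $f\colon M\to W$ with any of its lifts to $V$. For a smooth Hamiltonian $H\colon M\times W\to\R$, set
\begin{equation}
\label{eq:action}
\begin{split}
\A(f)&=\sum_l\int_M\int_0^1 t\,(\omega_l)_{y+t(f-y)}(v_lf,f-y)\,dt\,\mu,\\
\A_H(f)&=\A(f)-\int_MH(f)\,\mu .
\end{split}
\end{equation}
This is the functional of \cite{GH2}, computed with the linear homotopy from $f$ to a point $y\in V$. It is independent of $y$, and $d\A_f=\sum_l\int_M\omega_l(v_lf,\cdot)\mu$. Write $\omega_l=\la\Omega_l\,\cdot,\cdot\ra$. The critical points of $\A_H$, which we call \emph{solutions}, are the null-homotopic maps satisfying
\begin{equation}
\label{eq:main}
\dirac f:=\sum_l\Omega_l(f)\,v_lf=\nabla H(f).
\end{equation}
The Hamiltonian is \emph{non-degenerate} if the Hessian of $\A_H$ has zero kernel at every solution.

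\subsection{Stable Morse Number}
Let $\Lambda=\Z[\Gamma]$. A \emph{free complex} is a bounded complex $C$ of finitely generated free $\Lambda$-modules, and $\rk C$ is the sum of their ranks. Put
$$
\SM(W)=\min\{\rk C\mid C\text{ is a free complex resolving the trivial module }\Z\}.
$$
For flat $W$, the Whitehead group of $\Gamma$ vanishes, \cite{FH}. Hence, by \cite{Da}, $\SM(W)$ is the \emph{stable Morse number}: the least number of critical points of a Morse function on some $W\times\R^k$ which is quadratic at infinity; see also \cite{EG}. We use only the algebraic definition.

\begin{Lemma}
\label{lem:fold}
If the homology of a free complex $C$ is the trivial module $\Z$ in degree zero, then $\Z$ has a free resolution of rank $\rk C$ lying in degrees $0,\dots,n$.
\end{Lemma}

\begin{proof}
If the lowest degree $a$ of $C$ is negative, then $\partial\colon C_{a+1}\to C_a$ has a section $s$. Move $C_a$ to degree $a+2$ and map it to $C_{a+1}$ by $s$. This preserves the rank and the homology, and by repeating it we reach a resolution. If the highest degree $b$ exceeds $n$, then $H^b(W;\Lambda)=0$, and the dual operation moves $C_b$ to degree $b-2$.
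\end{proof}

\subsection{Main Results}

\begin{Theorem}
\label{thm:main}
There exists $\eps>0$, depending only on $M$, $\mu$, the regular frame and the Clifford pencil, with the following property. Let $W$ be any flat quotient and let $\omega_1,\dots,\omega_r$ be closed two-forms on $W$ with $\|\omega_l-\omega_l^0\|_{C^0}<\eps$.
\begin{itemize}
\item[(i)] Every Hamiltonian has at least $n+1$ solutions, and every non-degenerate Hamiltonian has at least $\SM(W)$ solutions.
\item[(ii)] Some Hamiltonian has exactly $n+1$ solutions, and some non-degenerate Hamiltonian has exactly $\SM(W)$ solutions.
\end{itemize}
\end{Theorem}

The theorem of \cite{GH2} treats the case $\omega_l=\omega_l^0$ and gives the bounds $\CL(W)+1$ and $\SB(W)$. Here $\CL$ is the cup-length and $\SB$ is the sum of Betti numbers, both maximized over all fields. We always have
$$
\CL(W)\leq n\quad\text{and}\quad\SB(W)\leq\SM(W)\leq\Morse(W),
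$$
where $\Morse(W)$ is the least number of critical points of a Morse function. By Proposition \ref{prop:gaps}, all three gaps can be arbitrarily large. Thus both bounds of \cite{GH2} are strictly improved, already for flat pencils. On the other hand, the Morse number version of the hyperk\"ahler Arnold conjecture is false, even for $M=\T^3$ and flat targets.

In our second result, $\Gamma$ need not preserve any inner product. Let $\lambda$ be a continuous homomorphism from the additive group $V$ to the group of linear maps preserving all $\omega_l^0$. Assume that $\lambda$ is trivial on
$$
U=\operatorname{span}\{\lambda(a)\xi-\xi\mid a,\xi\in V\}.
$$
Then the maps $\xi\mapsto a+\lambda(a)\xi$ form a solvable Lie group acting simply transitively on $V$. If $\Gamma$ is a cocompact lattice in this group, the forms $\omega_l=\omega_l^0$ descend to $W=V/\Gamma$, and $\A_H$ and $\SM(W)$ are defined as before.

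\begin{Theorem}
\label{thm:solv}
On such a solvmanifold $W$, the functional $\A_H$ has at least $n+1$ critical points for every $H$, and at least $\SM(W)$ when $H$ is non-degenerate.
\end{Theorem}

\begin{Remark}
One would like to know whether these bounds hold for every symplectic pencil on a closed aspherical manifold. We do not settle this, since our a priori estimates require the hypotheses of one of the two theorems. Nor do we address sharpness in Theorem \ref{thm:solv}.
\end{Remark}

\section{Examples and Comparison of the Bounds}

\subsection{Non-Flat Pencils}

\begin{Example}[Local Invariants]
The function $\operatorname{tr}(\Omega_1^{-1}\Omega_2)$ is an invariant of the pair $(\omega_1,\omega_2)$. Add to $\omega_2^0$ a small exact form which is supported in a ball and equals a non-zero multiple of $\omega_1^0$ at the center. The invariant becomes non-constant. Hence Theorem \ref{thm:main} covers pencils which are not even locally constant.
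\end{Example}

\begin{Example}[Magnetic Terms]
Let $V=V_1\oplus V_2$ be an orthogonal splitting with $J_lV_1=V_2$ for all $l$. Let $W=T_1\times T_2$, where $T_i$ is a torus covered by $V_i$. Then Theorem \ref{thm:main} holds for $\omega_l=\omega_l^0+\beta_l$, where the $\beta_l$ are \emph{arbitrary} closed forms on $T_1$. Indeed, the map $(q,p)\mapsto(tq,p/t)$ preserves $\omega_l^0$ and divides the norm of $\beta_l$ by $t^2$. It changes the lattice, but $\eps$ does not depend on the lattice.
\end{Example}

\begin{Example}[Nilmanifolds]
Take $V=\C^2$ with $\omega_1^0+i\omega_2^0=dq\wedge dp$, and let $\lambda(a)(q,p)=(q,p+\bar a_1q)$, where the bar is complex conjugation. For $\Gamma=\Z[i]^2$, the manifold in Theorem \ref{thm:solv} is a primary Kodaira surface.

For general $r$, start with a Clifford pencil on $\R^k$. On $V=(\R^k)^4$, set
$$
J_ls=(J_ls_3,J_ls_4,J_ls_1,J_ls_2),\qquad
\lambda(a)s=(s_1,\,s_2,\,s_3+\ell s_2,\,s_4-\ell s_1),
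$$
where $\ell$ is the first coordinate of $a_1$. The integer points form a non-abelian nilpotent lattice. None of these manifolds admits a flat Riemannian metric.
\end{Example}

\subsection{Comparison of the Bounds}

\begin{Proposition}
\label{prop:gaps}
For all $r\geq2$ and $m>0$, there exists a flat quotient $W$ of a Clifford pencil of rank $r$, hyperk\"ahler when $r=3$, such that $n\geq m$ and
$$
\CL(W)\leq n/2,\qquad \SB(W)+m\leq\SM(W)\leq\Morse(W)-m.
$$
\end{Proposition}

As in \cite{Da}, the last gap comes from the difference between generating a group $G$ and generating its augmentation ideal $I_G$. For finite groups, a sharper form of the next lemma is proved in \cite{CGK}.

\begin{Lemma}
\label{lem:aug}
If $G$ is perfect and has $d$ generators, then for every $N$ the left ideal $I_{G^N}$ has $d^2$ generators.
\end{Lemma}

\begin{proof}
Let $a$ be the row $(g_1-1,\dots,g_d-1)$ formed from the generators. Since $I_G=I_G^2$, we have $a=aP$ for a $d\times d$ matrix $P$ over $I_G$. Suppose that the entries of a $d\times d$ matrix $Q$ generate $I_{G'}$, and put $Q'=P+(1-P)Q$. Then $aQ'=a$. Thus the left ideal generated by the entries of $Q'$ contains the kernel of $\Z[G\times G']\to\Z[G']$. Modulo this kernel, $Q'=Q$. Hence the entries of $Q'$ generate $I_{G\times G'}$, and the lemma follows by induction.
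\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
Every finite group is the holonomy group of a closed flat manifold, \cite{AK}. So there is a torsion-free extension of $A_5$ by a faithful lattice $\LL$. Let $G$ be the fiber product of $k$ copies of it over $A_5$. Put $\Gamma_0=[G,G]$ and $\LL'=I_{A_5}\LL^k$.

Since $A_5$ is perfect, $G=\Gamma_0\LL^k$ and $[\Gamma_0,\LL']=\LL'$. Since $\LL^k$ is central modulo $\LL'$, it follows that $\Gamma_0$ is perfect. It is a torsion-free extension of $A_5$ by a lattice between $\LL'$ and $\LL^k$, and this lattice has no invariant vectors because $H^1(\Gamma_0;\R)=0$. Therefore, $\Gamma_0$ is the fundamental group of a flat manifold $W_0$ with holonomy representation $V_1\otimes\R^k$, where $V_1=I_{A_5}\LL\otimes\R$.

Choose a large $k$ such that $\R^k$ carries a Clifford pencil of the required kind. The operators $1\otimes J_l$ make $W_0$ a flat quotient. Each two-form on $\R^k$ gives a parallel two-form on $W_0$, so that $b_2(W_0)\geq\binom k2\geq\dim W_0+2$. Set $W=W_0^N$. Then $b_2(W)\geq n+2$, and $H^1(W)=0$ over every field. In particular, $\CL(W)\leq n/2$.

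Let $C$ be a free resolution of minimal rank. Since $b_1=0$ over every field, $\rk C-\SB(W)\geq2\rk C_1$. Letting $\Gamma$ act on $V_1$ through the first factor, we get
$$
\rk C_1\cdot\dim V_1\geq\dim H^1(\Gamma;V_1)=\dim\operatorname{Hom}_\Gamma(V,V_1)\geq k .
$$
This gives the first gap when $k$ is large. We now fix $k$.

Next, let $C$ be the complex of a Morse function with $\Morse(W)$ critical points, and put $m_j=\rk C_j$. Extra minima can be cancelled, so $m_0=1$ and $\Gamma$ has $m_1$ generators. There are at least $N$ homomorphisms $\Gamma\to A_5$, whence $60^{m_1}\geq N$. By Lemma \ref{lem:aug}, there is a surjection $\partial'\colon\Lambda^q\to I_\Gamma$ with $q$ independent of $N$.

Add to $C$ the identity map $\Lambda^q\to\Lambda^q$ in degrees $2$ and $1$. Since $\partial$ and $\partial'$ have the same image, two triangular automorphisms of $C_1\oplus\Lambda^q$ turn the differential $(\partial,0)$ into $(\partial,\partial')$ and then into $(0,\partial')$. By exactness, the resulting map $C_2\oplus\Lambda^q\to C_1$ is onto. Its kernel $C_2'$ is stably free of rank $m_2+q-m_1$, and
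$$
\cdots\to C_3\to C_2'\to\Lambda^q\to\Lambda
$$
is a projective resolution of $\Z$. In particular, $\rk C_2'\geq b_2(W)\geq n+2$.

The ring $\Lambda$ is a finite module over a central Noetherian subring of Krull dimension $n+1$, namely the holonomy invariants in the group ring of the translation lattice. Over such a ring, stably free modules of rank at least $n+2$ are free, by the stable range theorem of Bass, \cite{Ba}. Hence $\SM(W)\leq\Morse(W)-2(m_1-q)$, and it remains to take $N$ large.
\end{proof}

\section{Proof of the Lower Bounds}

\subsection{Finite-Dimensional Morse Theory}
The following lemma is classical in substance; cf.\ \cite{CZ,EG,RO}. Let $W=V/\Gamma$ be as in either theorem, with a Riemannian metric. Let $\EE\to W$ be a Euclidean vector bundle of finite rank, with the metric on $\EE$ given by an orthogonal connection. Let $D$ be a symmetric automorphism of $\EE$.

\begin{Lemma}
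\label{lem:fd}
Assume that the fiberwise gradient of a smooth function $\Phi$ on $\EE$ satisfies $\|\nabla^{\rm f}\Phi(g)-Dg\|\leq\frac12\|Dg\|+C$.
\begin{itemize}
\item[(a)] If $\Phi$ is Morse, it has at least $\SM(W)$ critical points.
\item[(b)] Let $Z\subset W$ be a finite set such that the $3\varrho$-balls about its points are embedded and disjoint. If $\|\nabla\Phi\|\geq\sigma>0$ over the complement of the $\varrho$-balls, then $\Phi$ has critical values $c_0,\dots,c_n$ with $c_{k+1}\geq c_k+\sigma\varrho$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that the negative subbundle $\EE^-$ of $D$ is orientable, after adding a second copy of it with a negative definite form. The norm of $\nabla\Phi$ is proper, so the Palais--Smale condition holds.

Put $\Phi_t=(1-t)\la Dg,g\ra/2+t\Phi$. The vector field $-\dot\Phi_t\nabla^{\rm f}\Phi_t/\|\nabla^{\rm f}\Phi_t\|^2$ is defined outside a compact set and grows at most linearly. Cutting it off and integrating, we get a fiber-preserving diffeomorphism which identifies $\Phi$ with $\Phi_0$ outside a compact set. Hence, for large $c$, the pair $(\EE,\{\Phi<-c\})$ is homotopy equivalent to the disk and sphere bundles of $\EE^-$. The Morse complex of $\Phi$ over $\Lambda$ therefore has homology $\Z$ in a single degree. Now (a) follows from Lemma \ref{lem:fold}.

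For (b) we use the Berstein class $\mathfrak b\in H^1(W;I)$ of the extension $0\to I\to\Lambda\to\Z\to0$; cf.\ \cite{DR}. Multiplication by $\mathfrak b$ on $H^k(W;I^{\otimes k})$ is the connecting map of this sequence tensored with $I^{\otimes k}$. It is injective for $k<n$, because $\Lambda\otimes I^{\otimes k}$ is free and $H^k(W;\Lambda)=H^k_c(V)=0$. Thus $\mathfrak b^n\neq0$.

Let $\theta$ be the Thom class. Define $c_k$ as the infimum of all $b$ such that $\theta\mathfrak b^k$ is non-zero on the pair $(\{\Phi<b\},\{\Phi<-c\})$. This is a critical value. Let $b<c_k+\sigma\varrho$. The unit speed negative gradient flow, cut off over the $\varrho$-balls, pushes the part of $\{\Phi<b\}$ lying outside the $2\varrho$-balls below the level $b-\sigma\varrho$. So $\theta\mathfrak b^k$ vanishes on this part, relative to $\{\Phi<-c\}$. The class $\mathfrak b$ vanishes over the $3\varrho$-balls. Hence $\theta\mathfrak b^{k+1}$ vanishes at the level $b$, and $c_{k+1}\geq b$.
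\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Fix $p>r$, so that $W^{1,p}$ embeds compactly in $C^0$. Below, $q$ stands for either $2$ or $p$. By regularity and the Calder\'on--Zygmund estimate, $D$ is an isomorphism from $W^{1,q}$ to $L^q$, both taken modulo constants. For small $\eps$, the same is true of $\sum_l(J_l+b_l)v_l$, whenever the $b_l\colon M\to\operatorname{End}V$ are measurable and bounded by $\eps$. In particular,
\begin{equation}
\label{eq:CZ}
\|u-\bar u\|_{W^{1,q}}\leq C_0\Big\|\sum_l(J_l+b_l)v_lu-\xi\Big\|_{L^q}
\quad\text{for every constant }\xi\in V.
\end{equation}
Taking $b_l=\Omega_l(f)-J_l$, we see that a $W^{1,2}$-solution $f$ of \eqref{eq:main} lies in $W^{1,p}$. It is then H\"older continuous, and hence smooth by Schauder theory.

Let $P_N$ be the spectral projection of $D$ for the interval $[-N,N]$, and let $\Delta=\sum v_l^2$. For fixed $j$, the integral kernel of $e^{\Delta/j}(1-P_N)$ tends to zero in $C^\infty$ as $N\to\infty$. Choose $N_j\to\infty$ so that its $C^1$-norm is less than $1/j$, and set $\CS_j=e^{\Delta/j}P_{N_j}$. The operators $\CS_j$ and $\CS_j^*$ fix the constants and commute with $\Gamma$. They converge strongly to the identity on $L^q$ and on $W^{1,q}$, and so are uniformly bounded. After decreasing $\eps$, we have
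\begin{equation}
\label{eq:half}
\Big\|\CS_j^*\sum_lb_l\,v_l\CS_jg\Big\|_{L^q}\leq\frac12\|Dg\|_{L^q}
\end{equation}
for all $j$ and all $b_l$ as above. None of these choices involves $\Gamma$ or $H$.

Write $\A_H(f)=\frac12\la Df,f\ra+\mathcal R(f)$. The $L^2$-gradient of $\mathcal R$ is
$$
\NN(f)=\sum_l(\Omega_l(f)-J_l)v_lf-\nabla H(f).
$$
This is a smooth map $W^{1,p}\to L^p$ whose derivatives are bounded on bounded sets. The mean makes $\EE_j=(\operatorname{im}P_{N_j})/\Gamma$ a flat Euclidean vector bundle over $W$. On it, consider
$$
\Phi_j(g)=\tfrac12\la Dg,g\ra+\mathcal R(\CS_jg),\qquad
\nabla\Phi_j(g)=\Theta_j(g):=Dg+\CS_j^*\NN(\CS_jg).
$$
By \eqref{eq:half}, $\|\Theta_j(g)-Dg\|_{L^q}\leq\frac12\|Dg\|_{L^q}+C$, where $C$ depends on $H$ but not on $j$. In particular, Lemma \ref{lem:fd} applies to $\Phi_j$.

\begin{Lemma}
\label{lem:conv}
Let $g_j\in\EE_j$ for a sequence of indices $j\to\infty$. If $\Theta_j(g_j)\to0$ in $L^2$, then a subsequence converges in $L^2$ to a solution $f$. If $\Theta_j(g_j)=0$, then it converges in $W^{1,p}$, and $\Phi_j(g_j)\to\A_H(f)$.
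\end{Lemma}

\begin{proof}
Choose lifts with bounded means. Then $g_j$ is bounded in $W^{1,2}$. Along a subsequence, $g_j$ and $f_j=\CS_jg_j$ converge to the same map $f$, weakly in $W^{1,2}$ and strongly in $L^2$. The coefficients of $\NN$ are bounded and Lipschitz, so $\NN(f_j)\to\NN(f)$ weakly in $L^2$. Thus $f$ is a solution.

If $\Theta_j(g_j)=0$, then $g_j$ is bounded in $W^{1,p}$, and $f_j\to f$ uniformly. Subtracting the two equations, we find
$$
D(g_j-f)=-\CS_j^*\sum_l(\Omega_l(f_j)-J_l)\,v_l\CS_j(g_j-f)+o(1)\quad\text{in }L^p .
$$
By \eqref{eq:half}, $g_j\to f$ in $W^{1,p}$. The convergence of the values follows.
\end{proof}

We may assume that there are finitely many solutions. Let $Z\subset W$ be the set of their means, and fix a small $\varrho$. By Lemma \ref{lem:conv}, the hypothesis of Lemma \ref{lem:fd}(b) holds for all large $j$ with the same $\sigma$. Passing to the limit, we obtain $n+1$ solutions with distinct actions.

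Now let $H$ be non-degenerate and let $f$ be a solution. Regard $\Theta_j$ as a map $W^{1,p}\to L^p$. We claim that the operators $d\Theta_j(f)$ are uniformly bounded below for large $j$. Otherwise $d\Theta_j(f)\xi_j\to0$ for some sequence of unit vectors $\xi_j\in W^{1,p}$. Any weak limit of $\xi_j$ lies in the kernel of the Hessian, and so is zero. Thus $\xi_j$ and $\CS_j\xi_j$ tend to zero uniformly. Then \eqref{eq:half} gives $D\xi_j\to0$ in $L^p$, which is a contradiction.

The second derivatives of $\Theta_j$ are uniformly bounded near $f$. Hence $\Theta_j$ is injective, with injective derivative, on a ball about $f$ independent of $j$. By Lemma \ref{lem:conv}, these balls contain all critical points of $\Phi_j$ when $j$ is large. So $\Phi_j$ is Morse and has no more critical points than $\A_H$. Lemma \ref{lem:fd}(a) completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:solv}}
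Let $V_0$ be the space of vectors fixed by all $\lambda(a)$. For every $l$, it is the $\omega_l^0$-orthogonal complement of $U$, so that $J_lU^\perp=V_0$. If $\pi$ and $\pi_0$ are the orthogonal projections onto $U^\perp$ and $V_0$, then $D\pi=\pi_0D$.

Let $\FF$ be the space of maps $M\to V$ with zero mean. The formula $f=a+\lambda(a)u$ identifies the null-homotopic maps with the pairs $(a,u)\in W\times\FF$, and
$$
\A_H=\tfrac12\la Du,u\ra-\int_MH'(x,a,u(x))\,\mu,\qquad H'(x,a,\xi)=H(x,a+\lambda(a)\xi).
$$
Give $W$ the metric induced by the left-invariant one. In this metric, the derivative of $a+\lambda(a)\xi$ with respect to $\xi$ in a direction $\eta$ has length $|\lambda(-\pi\xi)\eta|$. Therefore, $\pi_0\nabla_\xi H'$ is bounded. Moreover, since $dH$ and the affine Hessian of $H$ are tensors on $W$, the first two $\xi$-derivatives of $H'$ are bounded wherever $\pi\xi$ is bounded.

Replace $H'$ by $\kappa(\pi\xi/R)H'$, where $R\geq1$ and $\kappa$ is a compactly supported function equal to one on the unit ball. At a critical point of the new functional, $D\pi u=\pi_0Du$ is bounded in $L^\infty$ independently of $R$. Thus $\|\pi u\|_{L^\infty}<R$ when $R$ is large, and the two functionals agree near that point.

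The new integrand has bounded first and second $\xi$-derivatives. So the high modes of $u$ can be eliminated by the contraction principle, exactly as in \cite[Section 4]{GH2}. The result is a function $\Phi$ on $W\times P_N\FF$ with $\nabla^{\rm f}\Phi-Dg$ bounded. Its critical points correspond to those of the new functional, and non-degeneracy is preserved. Lemma \ref{lem:fd} gives both bounds. (When the critical set is finite, take its projection as $Z$.)\qed

\section{Proof of Theorem \ref{thm:main}(ii)}

Call a function $h\colon W\to\R$ \emph{small} if $C_0\|\nabla^2h\|_{L^\infty}<1$. By \eqref{eq:CZ} with $q=2$ and $\xi=\nabla h(\bar f)$, the solutions for a small $h$ are the constant maps to its critical points. The same estimate, applied to the linearized equation, shows that non-degenerate critical points give non-degenerate solutions.

Every closed connected $n$-manifold carries a function with at most $n+1$ critical points, \cite{Ta}. Together with part (i), this proves the first assertion.

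If $n=4$, then $W$ is a torus. Indeed, the linear part of an element of $\Gamma$ fixes a non-zero vector and commutes with $J_1$ and $J_2$, so it is trivial. A small perfect Morse function then proves the second assertion. From now on, $n\geq8$.

\subsection{Handles}
A \emph{well} of a function $h$ on $W$ is an embedded copy of $Y\times D^2$ with coordinates $(y,z)$, together with smooth functions $\varphi$, $\psi$ and $g$ as below. Here $Y$ is a compact $(n-2)$-manifold with boundary and $D^2\subset\R^2$ is a disk centered at the origin.
\begin{itemize}
\item[(W1)] On $Y\times D^2$ we have $h=\mathrm{const}+\psi(\varphi(y))+|z|^2/2$, where $\psi=0$ on $(-\infty,0]$ and $\psi'>0$ on $(0,\infty)$. The function $\varphi\colon Y\to\R$ is positive on $\partial Y$ and negative at its critical points.
\item[(W2)] The function $g$ on $Y\times\R^2$ has compact support in $\{\varphi<0\}\times\R^2$, and
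$$
S(y,\zeta)=\varphi(y)-|\zeta|^2/2+g(y,\zeta)
$$
is a Morse function.
\item[(W3)] The normal bundle $\nu$ of $Y=Y\times0$ has an orthonormal frame $(e_1,e_2)$ with $|e_2-J_1e_1|<\eps$.
\end{itemize}
The critical set of $h$ in the well is $Y_0=\{\varphi\leq0\}$. The \emph{weight} of the well is the number of critical points of $S$. Note that the quadratic terms in $h$ and in $S$ have opposite signs.

\begin{Proposition}
\label{prop:top}
There exists a function $h$ on $W$, with a well of $h$ and a disjoint well of $-h$, whose critical points outside the wells are non-degenerate. Moreover, the number of these points plus the two weights is equal to $\SM(W)$.
\end{Proposition}

We need two standard facts; cf.\ \cite{CS} and \cite{Da}. An \emph{elementary} complex is a sum of identity maps $\Lambda\to\Lambda$, called \emph{pairs}, each placed in two adjacent degrees.

\begin{Lemma}
\label{lem:CS}
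If $C$ and $C'$ are homotopy equivalent free complexes in degrees $[a,b]$, then $C\oplus E\cong C'\oplus E'$ for some elementary $E$ and $E'$ in degrees $[a,b]$.
\end{Lemma}

\begin{proof}
Let $f\colon C\to C'$ be an equivalence which is bijective in degrees less than $k$, where $a\leq k<b$. It induces an equivalence of the truncations to degrees $\geq k$. So there are maps $f'\colon C'_k\to C_k$ and $s\colon C'_k\to C'_{k+1}$ with $1-ff'=\partial s$. In degrees $k+1$ and $k$, add the identity of $C'_k$ to $C$ and the identity of $C_k$ to $C'$. Extend $f$ in these two degrees by
$$
(x,x')\mapsto(fx+sx',\,\partial x-f'x')\quad\text{and}\quad(x,x')\mapsto(x'+f(x-f'x'),\,x-f'x').
$$
The new equivalence is bijective in degree $k$ too. Finally, an equivalence which is bijective in degrees less than $b$ is an isomorphism.
\end{proof}

\begin{Lemma}
\label{lem:HR}
Let $X$ be a compact connected $n$-dimensional cobordism, possibly with a trivial side boundary. Assume that both ends are connected and that their fundamental groups map isomorphically onto $\pi_1(X)=\Gamma$. Consider a Morse function on the cobordism with indices in $[2,n-3]$, whose complex is homotopy equivalent to a free complex $C$ in degrees $[2,n-3]$. Then it can be changed away from $\partial X$ into a Morse function with $\rk C$ critical points.
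\end{Lemma}

\begin{proof}
We use the handle moves from the proof of the $s$-cobordism theorem; see \cite[Chapter 1]{Lu}. By Lemma \ref{lem:CS}, after creating cancelling pairs of handles we may assume that the handle complex is isomorphic to $C\oplus E'$. The Whitehead group of $\Gamma$ is zero. Hence, after adding more pairs to both sides, the isomorphism is in each degree a product of elementary matrices and diagonal matrices with entries in $\pm\Gamma$. By handle slides, the handle complex becomes $C\oplus E'$ as a based complex. The pairs of $E'$ have indices $(k,k+1)$ with $2\leq k\leq n-4$, and they cancel by the Whitney trick. (The hypothesis on $\pi_1$ is what allows $k=2$.)
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
\emph{Step 1: splitting $W$.} By Lemma \ref{lem:fold}, there is a free resolution $F$ of rank $\SM(W)$ in degrees $[0,n]$. Take a handle decomposition of $W$ with one $0$-handle and one $n$-handle. Its complex $C$ is also a resolution, and so $C\oplus E\cong F\oplus E'$.

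By creating cancelling handles, we absorb into $C$ all pairs of $E$ lying in degrees $[2,n-2]$. Then $E$ vanishes in degrees $[3,n-3]$. As in the last proof, we add more pairs and slide handles, so that the handles of index $3$ and $n-3$ correspond to the basis of $F\oplus E'$.

Let $N_-$ consist of the handles of index $\leq2$ and the $3$-handles belonging to the $(2,3)$-pairs of $E'$. Let $N_+$ consist of the handles of index $\geq n-2$ and the $(n-3)$-handles belonging to the $(n-3,n-2)$-pairs. Let $X$ be the cobordism between them. Up to elementary summands, the complexes of $N_-$, $(X,\partial N_-)$ and $(N_+,\partial N_+)$ are the truncations of $F$ to degrees $[0,2]$, $[3,n-3]$ and $[n-2,n]$. By Lemma \ref{lem:HR}, $X$ carries a Morse function with $\sum_{k=3}^{n-3}\rk F_k$ critical points.

Turn $N_+$ upside down, and let $N$ be either of $N_\pm$. Then $\pi_1(N)=\Gamma$, and $N$ has one $0$-handle and no handles of index above $3$. Its complex is homotopy equivalent to a free complex $F'$ in degrees $[0,2]$, which is a truncation of $F$ or the dual of one. It remains to construct in $N$ a well of weight $\rk F'$.

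\emph{Step 2: $N\cong Y\times D^2$,} where $Y$ has handles of the same indices as $N$; cf.\ \cite{Wa}. Suppose that a $k$-handle, $k\leq3$, is attached to $Y'\times D^2$. The spine of $Y'$ has dimension at most $3$, and $n-1\geq7$. So in general position the attaching sphere misses the product of the spine and $\partial D^2$. It is therefore homotopic into $\partial Y'\times0$. Since $\dim\partial Y'\geq5$, it is isotopic to a sphere embedded there.

The Stiefel manifold of $2$-frames in $\R^{n-k}$ is $(n-k-3)$-connected, and $k-1\leq n-k-3$. Hence the last two vectors of the framing can be made standard. The handle is then the product of $D^2$ and a handle attached to $Y'$.

\emph{Step 3: the function $S$.} Let $\varphi$ be a Morse function for this decomposition of $Y$. We take its minimum value to be $0$, its other critical values to lie in $(1,2)$, and $\partial Y=\{\varphi=3\}$. Put $S_0=\varphi-|\zeta|^2/2$.

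The level $\{S_0=1\}$ is obtained from $\{S_0=-1\}\cong Y\times S^1$ by surgery on a circle $\mathrm{pt}\times S^1$. Its fundamental group is thus $\Gamma$. The compact cobordism $\{1\leq S_0\leq2\}$ has handles of index $3$, $4$ and $5$ only, and $5\leq n-3$. So it satisfies the hypothesis on $\pi_1$ in Lemma \ref{lem:HR}. Its complex is $C(Y)/C_0(Y)$, shifted up by two.

After an integral change of basis, some basis element $e$ of $F'_0$ represents the class of a point in $H_0(F')=\Z$. The chain maps $\Lambda e\to F'$ and $\Lambda=C_0(Y)\to C(Y)\simeq F'$ agree on $H_0$, and so are homotopic. Comparing their cones, we get $C(Y)/C_0(Y)\simeq F'/\Lambda e$. By Lemma \ref{lem:HR}, we can change $S_0$ inside the cobordism so that it has $\rk F'-1$ critical points there. The resulting function $S=S_0+g$ has $\rk F'$ critical points in all.

\emph{Step 4: the function $h$.} Subtract from $\varphi$ a constant slightly less than $3$, so that the conditions on $\varphi$ and $g$ in (W1) and (W2) hold. For small $t>0$, the set $\{\psi(\varphi(y))+|z|^2/2\leq t\}$ is diffeomorphic to $N$. This defines $h$ on $N_-$ and, up to a constant, $-h$ on $N_+$. On $X$ we use the function from Step 1.

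To obtain (W3), we use Gromov's theorem on directed embeddings; see \cite[Section 4.5]{EM} and \cite{RS}. It states that if the tangent plane field of an embedded open manifold is homotopic into an open subset of the Grassmann bundle, then the embedding is isotopic to one whose tangent planes lie in that subset.

We apply it to the union of the two submanifolds $\{z=0\}\cap\operatorname{int}N_\pm$. They have the homotopy type of $3$-complexes, and the space of $2$-frames in $\R^n$ is $(n-3)$-connected. So their normal frame is homotopic to a frame of the form $(e,J_1e)$. The inequality in (W3) is an open condition on the oriented normal plane, since $|e_2-J_1e_1|^2=2-2\omega_1^0(e_1,e_2)$. Extend the resulting isotopy from a compact neighborhood of the two sets $Y_0$ to $W$, and transport $h$ by it. After shrinking $Y$ and $D^2$, we get the two wells.
\end{proof}

\subsection{Zero Modes}
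Let $\Omega=(\Omega_1,\dots,\Omega_r)$ be constant skew-symmetric operators with $\|\Omega_l-J_l\|<\eps$, and put $D_\Omega=\sum\Omega_lv_l$. This operator is elliptic and self-adjoint. Let $G$ be its inverse on maps with zero mean, extended by zero on the constants. By \eqref{eq:CZ}, the $L^2$-norm of $G$ is at most $C_0$.

A \emph{potential} on a plane $\nu\subset V$ is a smooth family $A(x)$, $x\in M$, of non-negative symmetric operators vanishing on $\nu^\perp$, whose mean is positive definite on $\nu$. Put
$$
K(A)=\{u\mid D_\Omega u=Au,\ \bar u\in\nu\}.
$$
Then
\begin{equation}
\label{eq:smallA}
K(A)=0\quad\text{whenever}\quad C_0\|A\|_{L^\infty}<1 .
\end{equation}
Indeed, for $u\in K(A)$ we have $\la Au,u\ra=\la Au,GAu\ra\leq C_0\|A\|_{L^\infty}\la Au,u\ra$. Thus $Au=0$, so that $u$ is constant and hence zero.

\begin{Proposition}
\label{prop:linear}
Let $\eps$ be sufficiently small. To each $\Omega$ as above and each orthonormal pair $e=(e_1,e_2)$ with $|e_2-J_1e_1|<\eps$, one can assign a potential $A$ on $\nu=\operatorname{span}(e)$ such that:
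\begin{itemize}
\item[(a)] $K(tA)=0$ for $0<t<1$;
\item[(b)] $K(A)$ has a basis $u_1,u_2$ whose $\nu$-components are linearly independent at some point of $M$.
\end{itemize}
Moreover, $A$, $u_1$ and $u_2$ depend smoothly on $(\Omega,e)$, and equivariantly under the linear isometries commuting with all $J_l$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a dual problem.} We use a form of the Birman--Schwinger principle. Choose a chart on $M$ in which $v_l(0)=\partial_l$ and $\mu=c\,dx$ with $c$ constant. Let $\BB\subset\R^r$ be the open unit ball, and let $\alpha$ be a smooth function which is positive on $\BB$ and zero elsewhere. Put
$$
\HH=\Big\{\phi\in L^2(\BB,\R^2)\ \Big|\ \int\alpha\phi\,dx=0\Big\},
$$
and let $\Pi$ be the orthogonal projection onto $\HH$. Let $\iota\colon\R^2\to\nu$ be given by $e$. For small $\rho>0$ and $\phi\in\HH$, define a map $p_\phi\colon M\to V$, supported in $\rho\bar\BB$, by $p_\phi(\rho x)=\alpha(x)\iota\phi(x)$. The formula
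$$
\la T\phi,\phi'\ra=c^{-1}\rho^{-r-1}\la Gp_\phi,p_{\phi'}\ra
$$
defines a compact self-adjoint operator $T$ on $\HH$. It is a smooth and invariant function of $(\Omega,e)$.

Given a smooth family $B(x)$, $x\in\bar\BB$, of positive definite $2\times2$ matrices, define a potential supported in $\rho\bar\BB$ by
$$
A(\rho x)=\rho^{-1}\alpha(x)^2\,\iota B(x)^{-1}\iota^* .
$$
We claim that, for $t>0$, the formula
\begin{equation}
\label{eq:BS}
\phi(x)=t\rho^{-1}\alpha(x)B(x)^{-1}\iota^*u(\rho x)
\end{equation}
identifies $K(tA)$ with the kernel of $\Pi B-tT$ on $\HH$. Indeed, if $u\in K(tA)$, then $D_\Omega u=p_\phi$. So $\phi\in\HH$ and $u=\bar u+Gp_\phi$. Substituting this in \eqref{eq:BS} and applying $\Pi B$, we get $\Pi B\phi=tT\phi$. Conversely, the last equation says that \eqref{eq:BS} holds with $u=\xi+Gp_\phi$ for a unique $\xi\in\nu$. Then $u\in K(tA)$.

\emph{Step 2: the limit of $T$.} Let $p=\alpha\iota\phi$. Solve $\sum\Omega_l\partial_lw=p$ on $\R^r$ by the Fourier transform: $\hat w(\xi)=(i\sum\xi_l\Omega_l)^{-1}\hat p(\xi)$. Since $p$ is supported in $\bar\BB$ and has zero integral, $\hat p/|\xi|$ and $\nabla\hat p$ are bounded in $L^2$ by $C\|\phi\|$. Hence so are $w$ and $|x|\,|\nabla w|$.

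Put $w_\rho(x)=\kappa(x)w(x/\rho)$, where $\kappa$ is a fixed cut-off function in the chart, equal to one near $0$. As $v_l-\partial_l=O(|x|)$, we have
$$
D_\Omega w_\rho=\rho^{-1}p_\phi+\eta,\qquad\|w_\rho\|_{L^2}+\|\eta\|_{L^2}\leq C\rho^{r/2}\|\phi\| .
$$
Applying $G$, we get first $\|Gp_\phi\|_{L^2}\leq C\rho^{1+r/2}\|\phi\|$ and then
\begin{align*}
\la Gp_\phi,p_{\phi'}\ra&=\rho\la w_\rho,p_{\phi'}\ra-\rho\la\eta,Gp_{\phi'}\ra\\
&=c\rho^{r+1}\int\la\iota^*w,\alpha\phi'\ra\,dx+O(\rho^{r+2})\|\phi\|\,\|\phi'\|.
\end{align*}

Identify $\R^2$ with $\C$. If $e_2=J_1e_1$, then $\iota^*J_1\iota=i$ and $\iota^*J_l\iota=0$ for $l>1$. If $\Omega_l=J_l$, then $w=-\sum J_l\partial_l\Delta^{-1}p$, where $\Delta$ is now the Euclidean Laplacian. In general, therefore,
\begin{equation}
\label{eq:T0}
\|T-T_0\|\leq C(\rho+\eps),\qquad\text{where }T_0\phi=-\Pi\big(\alpha\,i\,\partial_1\Delta^{-1}(\alpha\phi)\big).
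\end{equation}
The operator $T_0$ is compact, self-adjoint and complex linear. It is non-zero, as one sees by taking $\alpha\phi=\Delta\chi$ and $\alpha\phi'=i\partial_1\chi$ with $\chi\in C^\infty_c(\BB)$. It anti-commutes with complex conjugation, so it has a positive eigenvalue.

\emph{Step 3: a kernel of dimension two.} Consider the smooth positive functions $b$ on $\bar\BB$ such that $\Pi b-T_0$ is non-negative and has non-zero kernel. The top eigenvalue of $T_0$ is one such function. Choose $b$ so that the kernel $K_0$, which is finite-dimensional, has the least dimension.

For every smooth real $b'$, the form $\int b'|\phi|^2$ on $K_0$ is a multiple of $\int|\phi|^2$. Otherwise, for small $t>0$, the lowest eigenvalue $\lambda_t$ of $\Pi(b+tb')-T_0$ would have smaller multiplicity, and $b+tb'-\lambda_t$ would contradict the choice of $b$. So two Hermitian orthonormal elements $\phi,\phi'$ of $K_0$ would satisfy $\phi\overline{\phi'}=0$ and $|\phi|=|\phi'|$ almost everywhere. This is impossible, and hence $K_0=\C\phi_0$.

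\emph{Step 4: perturbation.} Send a smooth family $\beta(x)$ of real symmetric $2\times2$ matrices to the quadratic form $\int\la\beta\phi,\phi\ra$ on the real plane $K_0$. This map is onto, because $\phi_0$ and $i\phi_0$ are independent on a set of positive measure. Fix a three-dimensional space $\mathcal B$ of families on which it is bijective.

Write a real self-adjoint operator $L$ close to $L_0=\Pi b-T_0$ in block form with respect to $K_0\oplus K_0^\perp$. The block $L_{11}$ is positive definite and invertible. The Schur complement $L_{00}-L_{01}L_{11}^{-1}L_{10}$ vanishes at $L_0$, and its differential there is $\dot L\mapsto\dot L_{00}$. By the implicit function theorem, for $T$ near $T_0$ there is a small $\beta(T)\in\mathcal B$, smooth in $T$, such that $L=\Pi(b+\beta(T))-T$ has zero Schur complement.

This $L$ is non-negative, and its kernel projects isomorphically onto $K_0$. Let $\phi_1$ and $\phi_2$ be the elements of the kernel projecting to $\phi_0$ and $i\phi_0$. By continuity, $\int\det(\phi_1,\phi_2)\,dx>0$.

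By \eqref{eq:T0}, we can fix $\rho$ and $\eps$ so that this applies to all $(\Omega,e)$. Take $B=b+\beta(T)$. For $0<t<1$, the operator $\Pi B-tT=tL+(1-t)\Pi B$ is positive definite, which gives (a). Assertion (b) follows from \eqref{eq:BS}.
\end{proof}

We now fix $\eps$ so that the proposition holds for both $(J_l)$ and $(-J_l)$.

\subsection{The Hamiltonian}
Take $h$ from Proposition \ref{prop:top}. Multiplying it by a positive constant and rescaling $z$ and $\psi$, we may assume that $h$ is small. We will modify $h$ in both wells, so that each contributes as many solutions as its weight. The analysis is local, and we describe it for the well of $h$, dropping the constant in (W1). The other well is treated by changing the signs of $\omega_l$, $J_l$, $H$ and $e_2$.

For $y\in Y$, put $D_y=D_{\Omega(y)}$. By (W3) and Proposition \ref{prop:linear}, we get a smooth family of potentials $A_y$ on the normal planes $\nu_y$. Their kernels $K_y=K(A_y)$ form a trivial plane bundle. The form $\la A_yu,u\ra$ is positive definite on $K_y$, since $A_yu=0$ forces $u=0$ as before. Choose a trivialization $k_y\colon\R^2\to K_y$ with $\la A_yk_y\zeta,k_y\zeta\ra=|\zeta|^2$.

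Put $\ell_{x,y}\zeta=dz_y\big((k_y\zeta)(x)\big)$. For each $y$, the map $\ell_{x,y}\colon\R^2\to\R^2$ is invertible for some $x$. Using a partition of unity, choose a smooth function $\chi$ on $M\times Y$, supported where $\ell_{x,y}$ is invertible, with $\int_M\chi(x,y)\mu=1$ for all $y$. Set
$$
P(x,y,z)=\chi(x,y)\,g(y,\ell_{x,y}^{-1}z).
$$
Since $A_y$ vanishes on $T_yY=\ker dz_y$, we have $\la A_y(x)\xi,\xi\ra=a_{x,y}(dz_y\xi)$ for a quadratic form $a_{x,y}$ on $\R^2$.

\subsubsection{The model problem}
Let $\XX\to Y$ be the bundle whose fiber $\XX_y$ consists of the maps $u\colon M\to T_yW$ with $\bar u\in\nu_y$, of Sobolev class $H^m$ for a fixed large $m$. For $\tau>0$, put
\begin{align*}
\hat H(x,y,z)&=\tfrac12(1-\tau)\,a_{x,y}(z)+\tau\varphi(y)+\tau P(x,y,z),\\
\Psi(y,u)&=\tfrac12\la D_yu,u\ra-\int_M\hat H(x,y,dz_yu)\,\mu .
\end{align*}

\begin{Lemma}
\label{lem:model}
For small $\tau$, the critical points of $\Psi$ on $\XX$ are non-degenerate and lie over $\{\varphi<0\}$. Their number is the weight of the well.
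\end{Lemma}

\begin{proof}
We have $\Psi=\frac12\la(D_y-A_y)u,u\ra+\tau\Psi'$, where
$$
\Psi'(y,u)=\tfrac12\la A_yu,u\ra-\varphi(y)-\int_MP(x,y,dz_yu)\,\mu .
$$
By construction, $\Psi'(y,k_y\zeta)=-S(y,\zeta)$.

Write a critical point as $u=k_y\zeta+u'$, with $u'$ orthogonal to $K_y$ in $L^2$. The gradient of $P$ is bounded. Hence the two components of the equation $(D_y-A_y)u=-\tau\nabla_u\Psi'$ give
$$
\|u'\|_{H^1}\leq C\tau\big(1+|\zeta|+\|u'\|_{L^2}\big),\qquad|\zeta|\leq C\big(1+\|u'\|_{L^2}\big).
$$
So $u$ is bounded in $H^1$ as $\tau\to0$, and then in $H^m$ by bootstrapping. The equation now gives $u'=O(\tau)$ in $H^m$.

For bounded $\zeta$, the implicit function theorem solves the first component of the equation for $u'$, as a smooth function of $(\tau,y,\zeta)$ vanishing at $\tau=0$. Substituting it in $\Psi$ yields $-\tau S+O(\tau^2)$, with the error measured in $C^2$. The lemma follows, because $S$ is Morse and its critical points lie over $\{\varphi<0\}$.
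\end{proof}

\subsubsection{Gluing}
Fix such a $\tau$. The potential $A^0_y=dz_y^*dz_y$ equals $\nabla^2h(y)$ for $y\in Y_0$. Join it linearly to $tA_y$ with $t>0$ small, and then increase $t$ to $1-\tau$. After reparametrization, we get a smooth family of potentials $A^s_y$, $s\in[0,1]$, with $A_y^1=(1-\tau)A_y$. By \eqref{eq:smallA} and Proposition \ref{prop:linear}(a),
\begin{equation}
\label{eq:path}
K(A^s_y)=0\quad\text{for all }y\in Y_0\text{ and }s\in[0,1].
\end{equation}
Let $a^s_{x,y}$ be the corresponding quadratic forms in $z$. Thus $a^0=|z|^2$.

We run through this path on a logarithmic scale. Let $\sigma\colon\R\to[0,1]$ be a smooth function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For small $\delta>0$, put $\sigma_\delta(t)=\sigma(\log t/\log\delta)$. Then $\sigma_\delta=1$ for $t\leq\delta^{1/2}$, and $\sigma_\delta=0$ for $t\geq\delta^{1/4}$. Also,
\begin{equation}
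\label{eq:slow}
|t\sigma_\delta'(t)|\leq C/|\log\delta| .
\end{equation}
Let $\theta\colon Y\times D^2\to[0,1]$ be a smooth function equal to $1$ near $Y_0\times0$ and to $0$ near the boundary. In the well, define
\begin{equation}
\label{eq:H}
H_\delta=\big[\psi(\varphi(y))+\tau\delta^2\theta\varphi(y)\big]
+\tfrac12a_{x,y}^{\theta\sigma_\delta(|z|)}(z)+\tau\delta^2P(x,y,z/\delta).
\end{equation}
Do the same in the other well, and set $H_\delta=h$ elsewhere. This is a smooth Hamiltonian, and $\nabla H_\delta\to\nabla h$ uniformly as $\delta\to0$.

Consider solutions $f_\delta$ for a sequence $\delta\to0$. By \eqref{eq:CZ}, they are bounded in $W^{1,p}$. So a subsequence converges uniformly to a solution for $h$, i.e., to a critical point $y_*$ of $h$. If $y_*$ lies outside the wells, then $H_\delta=h$ near it, and $f_\delta\equiv y_*$ for small $\delta$.

Suppose that $y_*\in Y_0$. Let $y_\delta$ be the point of $Y$ closest to the mean of $f_\delta$. Then $f_\delta=y_\delta+w$ with $w\in\XX_{y_\delta}$, and $d:=\|w\|_{L^\infty}\to0$.

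\begin{Lemma}
\label{lem:blowup}
We have $\varphi(y_*)<0$ and $d=O(\delta)$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, either $\varphi(y_*)=0$ or $d/\delta\to\infty$. In the first case, the last term of \eqref{eq:H} vanishes near $y_*$. Moreover, $d>0$, because
$$
\nabla H_\delta(y_\delta)=\big(\psi'(\varphi)+\tau\delta^2\big)\nabla\varphi\neq0 .
$$
In the second case, the gradient of the last term is $O(\delta)$. In both cases, then, $d>0$ and this gradient is $o(d)$ along $f_\delta$.

The Hessian of the bracket in \eqref{eq:H} tends to zero on shrinking neighborhoods of $y_*$. Hence its gradient along $f_\delta$ is $\xi_\delta+o(d)$, where the constant $\xi_\delta$ is its gradient at $y_\delta$.

For the quadratic term, note that $z(f_\delta)=dz_{y_\delta}w+O(d^2)$. The derivatives in $y$ contribute $O(d^2)$. By \eqref{eq:slow}, the derivative of $\sigma_\delta$ contributes $O(d/|\log\delta|)$. Also, for $|z|\leq Cd$,
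$$
|z|\,\big|\sigma_\delta(|z|)-\sigma_\delta(d)\big|\leq C|z|\,\big|\log(|z|/d)\big|\big/|\log\delta|=o(d).
$$
Therefore, with $s=\sigma_\delta(d)$,
$$
\dirac f_\delta=\xi_\delta+A^s_{y_\delta}w+o(d)\quad\text{uniformly on }M.
$$
By \eqref{eq:CZ}, $\|w\|_{W^{1,p}}=O(d)$. It follows that $\dirac f_\delta-D_{y_\delta}w=O(d^2)$ in $L^p$, and
\begin{equation}
\label{eq:lin}
(D_{y_\delta}-A^s_{y_\delta})w=\xi_\delta+o(d)\quad\text{in }L^p .
\end{equation}

The mean of the left-hand side lies in $\nu_{y_\delta}$. So the component of $\xi_\delta$ tangent to $Y$ is $o(d)$. Near $y_*$, the bracket in \eqref{eq:H} is a function of $y$ alone, and hence $|\xi_\delta|$ is at most a constant times that component. Thus $\xi_\delta=o(d)$.

Along a subsequence, $s\to s_*$, and $w/d$ converges uniformly and weakly in $W^{1,p}$. The limit has sup-norm one and, by \eqref{eq:lin}, lies in $K(A^{s_*}_{y_*})$. This contradicts \eqref{eq:path}.
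\end{proof}

We are left with solutions of the form $f=y+\delta u$, where $y$ lies in a compact subset of $\{\varphi<0\}$ and $u\in\XX_y$ is uniformly bounded. For small $\delta$, the pairs $(y,u)$ are coordinates on the space of such maps. Along these maps, $H_\delta(x,y,z)=\delta^2\hat H(x,y,z/\delta)$. Denoting the projection $Y\times D^2\to Y$ by $\mathrm{pr}$, we obtain from \eqref{eq:action}
\begin{multline*}
\delta^{-2}\A_{H_\delta}(y+\delta u)=\sum_l\int_M\int_0^1t\,(\omega_l)_{y+t\delta u}(v_lu,u)\,dt\,\mu\\
-\int_M\hat H\big(x,\mathrm{pr}(y+\delta u),\delta^{-1}z(y+\delta u)\big)\,\mu .
\end{multline*}
Since $z=0$ on $Y$, the right-hand side extends smoothly to $\delta=0$, where it equals $\Psi(y,u)$. Its gradient, as a map from $H^m$ to $H^{m-1}$, is also smooth in $\delta$, and the linearization of the gradient is Fredholm of index zero. By Lemma \ref{lem:model} and the implicit function theorem, there is exactly one solution near each critical point of $\Psi$ when $\delta$ is small, and this solution is non-degenerate.

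There are no others. Indeed, $u$ satisfies
$$
\sum_l\Omega_l(y+\delta u)\,v_lu=\delta^{-1}\nabla H_\delta(y+\delta u),
$$
and the right-hand side is a smooth function of $(\delta,x,y,u(x))$ up to $\delta=0$. By \eqref{eq:CZ} and Schauder estimates, $u$ is bounded in every $C^k$. So any sequence of such solutions with $\delta\to0$ has a subsequence converging in $\XX$ to a critical point of $\Psi$.

Thus, for small $\delta$, the Hamiltonian $H_\delta$ is non-degenerate. The number of its solutions is the number of critical points of $h$ outside the wells plus the two weights. By Proposition \ref{prop:top}, this is $\SM(W)$.\qed

\begin{thebibliography}{CGK}

\bibitem[AH]{AH} P. Albers, D. Hein, Cuplength estimates in Morse cohomology, arXiv:1310.5080.

\bibitem[AB]{AB} L. Asselle, R. Brilleslijper, Towards a higher dimensional Hamiltonian Floer theory I: analytical foundations and compactness, Preprint 2026, arXiv:2603.01832.

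\bibitem[AF]{AF} L. Asselle, O. Fabert, The Arnold conjecture for Hamiltonian field theories on closed Riemann surfaces, Preprint 2026, arXiv:2612.28774.

\bibitem[AK]{AK} L. Auslander, M. Kuranishi, On the holonomy group of locally Euclidean spaces, \emph{Ann.\ of Math.}, \textbf{65} (1957), 411--415.

\bibitem[Ba]{Ba} H. Bass, $K$-theory and stable algebra, \emph{Publ.\ Math.\ IH\'ES}, \textbf{22} (1964), 5--60.

\bibitem[CS]{CS} W.H. Cockcroft, R.G. Swan, On the homotopy type of certain two-dimensional complexes, \emph{Proc.\ London Math.\ Soc.}, \textbf{11} (1961), 194--202.

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, The Birkhoff--Lewis fixed point theorem and a conjecture of V.I. Arnold, \emph{Invent.\ Math.}, \textbf{73} (1983), 33--49.

\bibitem[CGK]{CGK} J. Cossey, K.W. Gruenberg, L.G. Kov\'acs, The presentation rank of a direct product of finite groups, \emph{J. Algebra}, \textbf{28} (1974), 597--603.

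\bibitem[Da]{Da} M. Damian, On the stable Morse number of a closed manifold, \emph{Bull.\ London Math.\ Soc.}, \textbf{34} (2002), 420--430.

\bibitem[DG]{DG} G. Dimitroglou Rizell, R. Golovko, The number of Hamiltonian fixed points on symplectically aspherical manifolds, arXiv:1609.04776.

\bibitem[DR]{DR} A. Dranishnikov, Yu. Rudyak, On the Berstein--Svarc theorem in dimension 2, \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}, \textbf{146} (2009), 407--413.

\bibitem[EG]{EG} Y. Eliashberg, M. Gromov, Lagrangian intersection theory: finite-dimensional approach, \emph{Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2}, \textbf{186} (1998), 27--118.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-Principle}, Graduate Studies in Mathematics, vol.\ 48, AMS, 2002.

\bibitem[FH]{FH} F.T. Farrell, W.C. Hsiang, The topological-Euclidean space form problem, \emph{Invent.\ Math.}, \textbf{45} (1978), 181--192.

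\bibitem[GH1]{GH1} V.L. Ginzburg, D. Hein, Hyperk\"ahler Arnold conjecture and its generalizations, \emph{Internat.\ J. Math.}, \textbf{23} (2012); arXiv:1105.0874.

\bibitem[GH2]{GH2} V.L. Ginzburg, D. Hein, The Arnold conjecture for Clifford symplectic pencils, \emph{Israel J. Math.}, \textbf{196} (2013), 95--112.

\bibitem[HNS]{HNS} S. Hohloch, G. Noetzel, D. Salamon, Hypercontact structures and Floer homology, \emph{Geom.\ Topol.}, \textbf{13} (2009), 2543--2617.

\bibitem[Lu]{Lu} W. L\"uck, A basic introduction to surgery theory, in \emph{Topology of High-Dimensional Manifolds}, ICTP Lecture Notes, vol.\ 9, Trieste, 2002.

\bibitem[Me]{Me} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa}, \textbf{17} (1963), 189--206.

\bibitem[OA]{OA} OpenAI, A nondegenerate counterexample to the Morse-number Arnold bound, Preprint, September 2026, \url{github.com/openai/math}.

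\bibitem[Po]{Po} S. P\"oder Balkest\aa hl, Simple homotopy type of the Hamiltonian Floer complex, arXiv:2110.10592.

\bibitem[RS]{RS} C. Rourke, B. Sanderson, The compression theorem II: directed embeddings, \emph{Geom.\ Topol.}, \textbf{5} (2001), 431--440.

\bibitem[RO]{RO} Yu. Rudyak, J. Oprea, On the Lusternik--Schnirelmann category of symplectic manifolds and the Arnold conjecture, \emph{Math.\ Z.}, \textbf{230} (1999), 673--678.

\bibitem[Rz]{Rz} J. Rzemieniecki, On bubbling of Fueter maps, Preprint 2026, arXiv:2608.26803.

\bibitem[Sa]{Sa} D. Salamon, The three-dimensional Fueter equation and divergence-free frames, arXiv:1202.4165.

\bibitem[Ta]{Ta} F. Takens, The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category, \emph{Invent.\ Math.}, \textbf{6} (1968), 197--244.

\bibitem[Wa]{Wa} C.T.C. Wall, Classification problems in differential topology IV: thickenings, \emph{Topology}, \textbf{5} (1966), 73--94.

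\bibitem[Wp]{Wp} T. Walpuski, A compactness theorem for Fueter sections, arXiv:1507.03258.

\end{thebibliography}
\end{document}
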